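# Maxwell's equations with critical sign-changing coefficients at edges and polyhedral vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a radiation condition for the time-harmonic Maxwell equations when a negative material has edges and vertices. Every Lipschitz polyhedron is allowed, and both the permittivity and the permeability may be critical. The resulting operator is Fredholm of index zero for all contrasts outside an explicit finite set. For a cube, the only excluded negative contrasts are −1 and −3. The limiting absorption principle holds exactly when this operator is injective. We also deduce that the Neumann–Poincaré operator of a Lipschitz polyhedron has no singular continuous spectrum.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, and let $M$ be open with $\overline M\subset\Omega$. Put $\sigma_z=z$ in $M$ and $\sigma_z=1$ elsewhere. We study
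$$\operatorname{curl}E-i\omega\mu H=0,\qquad \operatorname{curl}H+i\omega\varepsilon E=J,\qquad E\times\mathbf n|_{\partial\Omega}=0 .$$
Here $\varepsilon=\varepsilon_+\sigma_{\kappa_\varepsilon}$ and $\mu=\mu_+\sigma_{\kappa_\mu}$, with $\varepsilon_+,\mu_+>0$ and real contrasts $\kappa_\varepsilon,\kappa_\mu$. Tips and edges of $\partial M$ produce intervals of negative *critical* contrasts, for which the problem is ill posed in $L^2$.

### 1.1 Previous results

Non-critical contrasts were treated in [3]. For planar corners, a radiation condition for critical contrasts was found in [4], and Perfekt [5] proved meromorphic continuation of the resolvent and absence of singular continuous spectrum.

Bonnet-Ben Dhia, Chesnel and Rihani [1] proved that Maxwell's operator is Fredholm of index zero in an enlarged space when $M$ has one conical tip. They assume that $\varepsilon$ has a single non-degenerate pair of oscillating singularities, that $\mu$ is non-critical, and that the scalar problems are injective.

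The strongest result I know is their sequel [2]. It allows both coefficients to be critical, with finitely many singularities and with Jordan blocks. It obtains limiting absorption for Maxwell's equations provided the two scalar problems satisfy it. The interface still has a single tip with a smooth base, and edges are excluded.

The edge case, where there is a continuum of singularities, is posed as an open problem in [1, §5], even for the scalar equation. The spectrum of the scalar problem on an infinite wedge is known [6], as is its essential spectrum for polyhedra [7]. The cube was studied numerically in [8]. I know of no Fredholm theory for critical contrasts on a bounded inclusion with edges.

### 1.2 Setting

For $\alpha\in(0,2\pi)\setminus\{\pi\}$ let $\Gamma_\alpha=\{|\theta|<\alpha/2\}\subset\mathbb R^2$, in polar coordinates $(r,\theta)$. We assume that each $p\in\partial M$ is of one of three types.

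- **Face point.** $M$ is a $C^1$ domain near $p$.
- **Edge point.** Near $p$, $M$ is the image of $\Gamma_\alpha\times\mathbb R$ under a $C^{1,1}$ chart centred at $p$ whose differential is orthogonal along the axis.
- **Vertex.** Near $p$, $M$ equals a cone $p+\{\rho\vartheta:\rho>0,\ \vartheta\in\varpi\}$. The open set $\varpi\subset\mathbb S^2$ is of class $C^1$ except at finitely many corners. Near a corner it is the image of some $\Gamma_\alpha$ under a $C^{1,1}$ chart whose differential at $0$ is an isometry.

This class contains all Lipschitz polyhedra and the interior tips of [1, 2]. It also contains smooth faces meeting along a curved edge at a constant angle, as in finite cylinders and lenses. To see this, parametrize the edge by arc length as $\gamma(y)$, and the faces as $F_j(s,y)=\gamma(y)+st_j(y)+O(s^2)$ with unit conormals $t_j$. Then $F_1(s_1,y)+F_2(s_2,y)-\gamma(y)$ is a suitable chart, where $s_1,s_2$ are oblique coordinates along the sides of $\Gamma_\alpha$.

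By compactness only finitely many angles occur. Define the finite set
$$\mathcal Z=\{0,-1\}\cup\{1-2\pi/\alpha:\ \alpha\text{ an edge angle of }M\}.$$

Let $S$ be the set of points of $\partial M$ that are not face points. Let $d=\min(1,\operatorname{dist}(\cdot,S))$, and let $L^2_\gamma$ have the norm $\|F\|_\gamma=\|d^\gamma F\|_{L^2}$. **Fix $\beta\in(0,1/2)$.** Then $L^2_{-\beta}\subset L^2\subset L^2_\beta$.

**Scalar operators.** Primes denote linear duals, and $\langle\cdot,\cdot\rangle$ is bilinear. Define $A_z:X\to X'$ by
$$\langle A_zu,v\rangle=\int_\Omega\sigma_z\nabla u\cdot\nabla v+\ell(u,v)$$
in any of three cases:

- *Dirichlet:* $X=H^1_0(\Omega)$ and $\ell=0$.
- *Neumann:* $X=H^1(\Omega)$ and $\ell(u,v)=\int_{\partial\Omega}u\int_{\partial\Omega}v$.
- *Whole space:* $\Omega$ is a ball, $X=H^1(\Omega)$, and $\ell$ is the Dirichlet form of the decaying harmonic extensions to $\mathbb R^3\setminus\Omega$.

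By Lax–Milgram, $A_z$ is invertible for $z\notin(-\infty,0]$. Let $V$ be the completion of $X$ for the norm $(\|u\|_\beta^2+\|\nabla u\|_\beta^2)^{1/2}$. The inclusions $X\subset V$ and $V'\subset X'$ are dense.

**Definition.** Let $\kappa\in\mathbb R$. A function $u\in V$ is *outgoing*, with $Au=f\in V'$, if there are $z_j\to\kappa$ with $\operatorname{Im}z_j>0$ and $u_j\in X$ such that
$$u_j\to u\ \text{ in }V,\qquad A_{z_j}u_j\to f\ \text{ in }V'.$$
We write $V^{\rm out}_\kappa$ for the set of outgoing functions.

Passing to the limit gives
$$\langle f,v\rangle=\int_\Omega\sigma_\kappa\nabla u\cdot\nabla v+\ell(u,v)\qquad\text{for all }v\in X\text{ with }\nabla v\in L^2_{-\beta}.\tag{1}$$
Such $v$ are dense in $V$, so $u$ determines $f$. Proposition 3 makes the condition explicit along edges.

**The Maxwell operator.** For $U=(E,H)$ put
$$\mathcal DU=(i\operatorname{curl}H,\,-i\operatorname{curl}E),\qquad m=\operatorname{diag}(\varepsilon,\mu),\qquad \mathcal M=\mathcal D-\omega m .$$
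Maxwell's equations read $\mathcal MU=(iJ,0)$. Let $\mathcal X^{\rm out}$ consist of the pairs $U$ such that
$$E\in\nabla V^{\rm out}_{\kappa_\varepsilon,\rm Dir}+L^2_{-\beta},\quad H\in\nabla V^{\rm out}_{\kappa_\mu,\rm Neu}+L^2_{-\beta},\quad \mathcal MU\in L^2_{-\beta},\quad E\times\mathbf n|_{\partial\Omega}=0 .$$
Its norm is $(\|U\|_\beta^2+\|\mathcal MU\|_{-\beta}^2)^{1/2}$. For $\delta>0$, let $\mathcal M_\delta^{-1}$ be the usual $L^2$ solution operator for the coefficients $\varepsilon+i\delta$ and $\mu+i\delta$.

### 1.3 New results

**Theorem 1.** Let $\kappa_\varepsilon,\kappa_\mu\in\mathbb R\setminus\mathcal Z$ and $\omega\in\mathbb R\setminus\{0\}$.

**(a)** $\mathcal X^{\rm out}$ is a Hilbert space, and $\mathcal M:\mathcal X^{\rm out}\to L^2_{-\beta}$ is Fredholm of index zero.

**(b)** $\mathcal M$ is injective if and only if $\mathcal M_\delta^{-1}:L^2_{-\beta}\to L^2_\beta$ stays bounded as $\delta\downarrow0$. In that case, for some integer $n\ge1$,
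$$\|\mathcal M_\delta^{-1}-\mathcal M^{-1}\|_{L^2_{-\beta}\to L^2_\beta}=O(\delta^{1/n}).$$

**(c)** Suppose neither contrast lies in the discrete set $\mathcal E$ of Theorem 2. Then one can take $n=1$, and $\ker\mathcal M$ is the space of $L^2$ solutions of the homogeneous problem. If also $\Omega$ is simply connected with connected boundary, then $\mathcal M$ is invertible except for a discrete set of $\omega$.

**(d)** Let $\kappa_\mu>0$, and take the Drude law $\kappa_\varepsilon=1-\omega_p^2/\omega^2$. The frequencies $\omega\in(0,\omega_p)$ at which $\mathcal M$ is not invertible can accumulate only at $0$, $\omega_p$, $\omega_p/\sqrt2$ and the numbers $\omega_p\sqrt{\alpha/2\pi}$.

**Theorem 2.** In each of the three scalar cases, let $\kappa\in\mathbb R\setminus\mathcal Z$.

**(a)** For some $n$, the family $A_z^{-1}:V'\to V$ continues from $\operatorname{Im}z>0$ to a meromorphic function of $s=(z-\kappa)^{1/n}$ near $s=0$. The coefficients of its principal part have finite rank.

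**(b)** $V^{\rm out}_\kappa$ is a Hilbert space for the graph norm, and $A:V^{\rm out}_\kappa\to V'$ is Fredholm of index zero.

**(c)** There is a set $\mathcal E\subset(-\infty,0)$ with no accumulation point in $\mathbb R\setminus\mathcal Z$ such that, for $\kappa\notin\mathcal E$, the continuation is holomorphic in $z$ at $\kappa$ and $A$ is an isomorphism.

Suppose $-\kappa\neq1$ lies strictly between $\alpha/(2\pi-\alpha)$ and its reciprocal. Then the planar equation $\operatorname{div}\sigma_\kappa\nabla u=0$ for $\Gamma_\alpha$ has a solution $r^{i\eta}\phi(\theta)$ with $\eta,\phi$ real and $\eta\int\sigma_\kappa\phi^2\,d\theta>0$. This is the black-hole wave of [4]; it is computed in §3.

**Proposition 3.**

**(a)** Let $\kappa\notin\mathcal Z$. The outgoing condition is local: $\zeta V^{\rm out}_\kappa\subset V^{\rm out}_\kappa$ for Lipschitz $\zeta$ constant near $\partial\Omega$. Every $u\in X$ with $A_\kappa u\in V'$ is outgoing.

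**(b)** Let $p$ be an edge point with a black-hole wave. Let $u\in V$ be supported near $p$ and satisfy (1) for some $f\in V'$. Let $\hat u$ be its Fourier transform along the axis of the chart. Then $u$ is outgoing if and only if
$$\hat u(\cdot,\xi)\in\mathbb C\,\chi(r)r^{i\eta}\phi(\theta)+H^1(\mathbb R^2)\quad\text{for a.e. }\xi,$$
where $\chi$ is a cutoff equal to $1$ near $0$. Moreover, $\zeta r^{i\eta}\phi$ is outgoing for every smooth $\zeta$ supported near $p$.

**(c)** The edge values in $\mathcal Z$ cannot be admitted in Theorem 2. If $\kappa=1-2\pi/\alpha$, there are outgoing $u_j$ with $\|u_j\|_V=1$, $u_j\rightharpoonup0$ and $\|Au_j\|_{V'}\to0$.

**Corollary 4.** Suppose $M$ is also Lipschitz. Normalize its Neumann–Poincaré operator on the energy space $H^{-1/2}(\partial M)$ as in [7]. This operator has no singular continuous spectrum. In $(-\frac12,\frac12)$, its eigenvalues, embedded or not, can accumulate or have infinite multiplicity only at $0$ and at the points $\frac12(1-\alpha/\pi)$.

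The main advance over [1, 2] is that edges and polyhedral vertices are allowed. By Proposition 3(b), this requires infinitely many singular functions. For smooth tips $\mathcal Z=\{0,-1\}$, and Theorem 1(a),(b) needs no assumption on topology, non-degeneracy, scalar injectivity or scalar limiting absorption. Under the hypotheses of [1], the scalar limiting absorption lemma of [1, §3.7] shows that there is no pole in Theorem 2(a) and that our Dirichlet space $V^{\rm out}_\kappa$ is the one used there.

We do not treat edges of varying angle, variable coefficients, or the boundary tips allowed in [2].

**Method.** We continue the resolvent successively on a sector, a wedge, a spherical polygon, a cone and $\Omega$. The separation of variables on the wedge is classical [10]. Gluing with a large parameter follows Agranovich and Vishik. The contour argument at a vertex is modelled on the resonance theory of periodic operators [11], and Lemma 10 is a factorization of Gohberg–Sigal type. Reducing Maxwell's equations to scalar problems is the strategy of [1–3].

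## 2. Preliminaries

If $\kappa>0$, then $A_z^{-1}:X'\to X$ is holomorphic near $\kappa$ and $V^{\rm out}_\kappa=A_\kappa^{-1}V'\subset X$. The scalar statements are then immediate. In §§2–5 we fix a negative $\kappa\notin\mathcal Z$.

Consider an operator family defined for $z$ near $\kappa$ with $\operatorname{Im}z>0$. We call it:

- *regular* if it extends holomorphically in $t=(z-\kappa)^{1/2}$ to a neighbourhood of $t=0$;
- *tame* if it has the property in Theorem 2(a).

Roots are principal. Regular families are tame, and so are sums and products of tame families.

We use the meromorphic Fredholm theorem [12, Theorem XIII.13]. Let $K(s)$ be a meromorphic family of compact operators on a disc, with finite-rank principal parts. If $I+K(s)$ is invertible at one point, then its inverse is meromorphic with finite-rank principal parts.

Besides $M\subset\Omega$, we use the following models: a half-plane or half-space, $\Gamma_\alpha\subset\mathbb R^2$, $\Gamma_\alpha\times\mathbb R\subset\mathbb R^3$, and $\varpi\subset\mathbb S^2$. In each, $\sigma_z$ and $d$ are defined as before, with $d=1$ if there are no singular points. For $k\ge1$ put
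$$P_{z,k}=-\operatorname{div}\sigma_z\nabla+k^2\sigma_z:H^1\to H^{-1},\qquad \|u\|_{V_k}^2=\|\nabla u\|_\beta^2+k^2\|u\|_\beta^2 .$$
Let $V_k$ be the completion of $H^1$ in this norm. The operator $P_{z,k}$ is invertible for $\operatorname{Im}z>0$.

**Lemma 5.** On $\Omega$ and on each model,
$$\|u\|_{\beta-1}\le C\|u\|_{V_1},\qquad \|u\|_{-\beta}\le Ck^{2\beta-1}\|u\|_{V_k}.\tag{2}$$
The first inequality holds for every $\beta>0$. On $\Omega$ and $\mathbb S^2$, the embedding $V_1\subset L^2_{-\beta}$ is compact.

*Proof.* Localize and use Hardy's inequality
$$\int_0^\infty r^{2c-1}|v|^2dr\le c^{-2}\int_0^\infty r^{2c+1}|v'|^2dr,$$
valid for $c>0$ and $v$ vanishing for large $r$. At corners and edges, take $c=\beta$.

Near a vertex, $d\asymp\rho\,d_0(\vartheta)$, where $d_0$ is the weight on $\mathbb S^2$. The inequality on the sphere gives
$$\|u\|_{\beta-1}\le C\|\nabla u\|_\beta+C\|\rho^{\beta-1}d_0^\beta u\|_{L^2}.$$
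Hardy's inequality in $\rho$, with $c=\beta+\frac12$, bounds the last term.

For the second inequality, use $d^{-\beta}\le k^{2\beta-1}d^{\beta-1}$ where $d<1/k$, and $d^{-\beta}\le k^{2\beta}d^\beta$ elsewhere. Compactness follows from $\beta-1<-\beta$ and Rellich's theorem away from the singular set. ∎

For a Lipschitz cutoff $\chi$,
$$\langle[P_{z,k},\chi]u,v\rangle=\int\sigma_z\,(u\nabla\chi\cdot\nabla v-v\nabla\chi\cdot\nabla u).\tag{3}$$
By (2), this commutator maps $V_k$ to $V_k'$ with norm $O(k^{2\beta-1})$. On $\Omega$, the same formula gives $[A_z,\chi]$ when $\chi$ is constant near $\partial\Omega$. By Lemma 5, both $[A_z,\chi]$ and multiplication by $\sigma_z$ are compact from $V$ to $V'$.

## 3. Faces and edges

**Lemma 6.** On the flat models, $P_{z,k}^{-1}:V_k'\to V_k$ is regular. The disc in $t$ and the bound on it can be chosen independently of $k\ge1$.

*Proof.* **Half-planes and half-spaces.** Give $H^1$ the inner product defined by $P_{1,k}$. It is the orthogonal sum of the spaces $H^1_0$ of the two sides and a space of even functions. On these summands $P_{z,k}$ equals $P_{1,k}$ times $z$, $1$ and $(1+z)/2$. Since $\kappa\ne0,-1$, the claim follows.

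**Reduction to the sector with $k=1$.** On the sector, the dilation $v\mapsto v(k\,\cdot)$ carries the form of $P_{z,1}$ to that of $P_{z,k}$. It has norm at most $1$ from $V_1$ to $V_k$, because $d(x/k)\le d(x)$. On the wedge, the Fourier transform along the axis decomposes both $P_{z,k}$ and $V_k$ into their planar versions with parameter $(k^2+\xi^2)^{1/2}$. A uniformly bounded, fibrewise holomorphic family of multipliers is holomorphic. So it suffices to treat the sector with $k=1$.

**Diagonalization.** Put $a=\alpha/2$, $b=\pi-a$ and $x=\log r$. The quadratic form of $P_{z,1}$ is
$$\iint\sigma_z(\theta)\big(|u_x|^2+e^{2x}|u|^2+|u_\theta|^2\big)\,dx\,d\theta .$$
The operator $L=-\partial_x^2+e^{2x}$ on $L^2(\mathbb R)$ is nonnegative and has no eigenvalues. Apply its spectral theorem in $x$, recalling that $C_c^\infty(\mathbb R^2\setminus\{0\})$ is dense in $H^1(\mathbb R^2)$. Then $H^1(\mathbb R^2)$ becomes a direct integral over $\lambda>0$ of the spaces $H^1(\mathbb S^1)$, with norms
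$$\|\phi\|_{(\lambda)}^2=\|\phi'\|_{L^2}^2+\lambda\|\phi\|_{L^2}^2 .$$
The operator $P_{z,1}$ becomes the multiplier $\Lambda_z(\lambda)=-\partial_\theta\sigma_z\partial_\theta+\lambda\sigma_z$.

Let $\phi^e_\lambda$ and $\phi^o_\lambda$ be the even and odd continuous functions on $\mathbb S^1$ with $\phi(a)=1$ and $\phi''=\lambda\phi$ away from $\pm a$. Write $\lambda=\tau^2$. Their energies on $|\theta|<a$ are
$$h_e=2\tau\tanh a\tau,\qquad h_o=2\tau\coth a\tau .$$
Their energies on the complementary arc are $q_eh_e$ and $q_oh_o$, where
$$q_e(\lambda)=\frac{\tanh b\tau}{\tanh a\tau},\qquad q_o=\frac1{q_e}.$$
All these objects are analytic in $\lambda$ near $[0,\infty)$.

The space $H^1(\mathbb S^1)$ is the orthogonal sum of the spaces $H^1_0$ of the two arcs and the lines spanned by $\phi^e_\lambda$ and $\phi^o_\lambda$. On these summands $\Lambda_z$ equals $\Lambda_1$ times
$$z,\qquad 1,\qquad \frac{z+q_e}{1+q_e},\qquad \frac{z+q_o}{1+q_o}.\tag{4}$$
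We have $q_e(\infty)=1$ and
$$q_e=\frac ba\Big(1-\frac{b^2-a^2}{3}\lambda+O(\lambda^2)\Big),\qquad \tau\partial_\tau\log q_e=\frac{2b\tau}{\sinh2b\tau}-\frac{2a\tau}{\sinh2a\tau}.$$
Since $a\ne b$, it follows that $q_e'\neq0$ on $[0,\infty)$.

If neither $q_e$ nor $q_o$ takes the value $-\kappa$ on $[0,\infty)$, the numbers (4) stay away from zero for $z$ near $\kappa$. Then $P_{z,1}^{-1}:H^{-1}\to H^1$ is holomorphic there, and we are done.

**Extracting the pole.** Otherwise exactly one parity has $q(\lambda_0)=-\kappa$, at exactly one $\lambda_0\ge0$. We drop the parity index. Since $\kappa\neq1-2\pi/\alpha=-b/a$, the case $\lambda_0=0$ occurs only for odd parity. Hence $h(\lambda_0)\ne0$.

Let $\lambda(z)$ be the holomorphic solution of $q(\lambda)=-z$ near $\lambda_0$, and put $\phi_z=\phi_{\lambda(z)}$. The relevant component of $\Lambda_z(\lambda)^{-1}$ is
$$\frac{\phi_\lambda\otimes\phi_\lambda}{h(\lambda)(z+q(\lambda))}.$$
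Subtract from it its polar part $c(z)\,\phi_z\otimes\phi_z/(\lambda-\lambda(z))$, where $c(z)=1/(hq')(\lambda(z))$.

Near $(\lambda_0,\kappa)$ the difference is jointly holomorphic with values in $\mathcal L(H^{-1}(\mathbb S^1),H^1(\mathbb S^1))$. It is therefore bounded for the $(\lambda)$-norms. Away from $\lambda_0$ both terms are bounded for these norms, by (4) and $\|\phi_z\|^2_{(\lambda)}\le C(1+\lambda)$. Thus, for $\operatorname{Im}z>0$,
$$P_{z,1}^{-1}=B(z)+c(z)\,(L+\nu(z)^2)^{-1}\otimes(\phi_z\otimes\phi_z),\tag{5}$$
where $B(z):H^{-1}\to H^1$ is holomorphic near $\kappa$, and
$$\nu(z)=\sqrt{-\lambda(z)},\qquad\operatorname{Re}\nu(z)>0.$$
This root is defined because $\lambda(z)$ is not real. The function $\nu$ is regular, including when $\lambda_0=0$. Its limit at $\kappa$ is $i\eta$, where $\eta=\operatorname{sign}(q'(\lambda_0))\sqrt{\lambda_0}$.

The function $r^{\nu(z)}\phi_z$ solves $\operatorname{div}\sigma_z\nabla u=0$. Differentiating $\langle\Lambda_\kappa(\lambda)\phi_\lambda,\phi_\lambda\rangle=h(\kappa+q)$ at $\lambda_0$ gives $\int\sigma_\kappa\phi_{\lambda_0}^2=(hq')(\lambda_0)$. So for $\lambda_0>0$, the limit of $r^{\nu(z)}\phi_z$ is the black-hole wave of §1.3.

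**Continuing $G_\nu=(L+\nu^2)^{-1}$.** Here $d=\min(1,e^x)$. Let $\mathfrak h$ be the form domain of $L+1$. The map $v\mapsto v\otimes\phi_z$ is bounded from $d^{-\beta}\mathfrak h$ to $V_1$ and holomorphic in $z$. By (5), it remains to continue
$$G_\nu:d^\beta\mathfrak h'\to d^{-\beta}\mathfrak h$$
holomorphically to $|\operatorname{Re}\nu|<\beta$.

The kernel of $G_\nu$ with respect to $dx=dr/r$ is $I_\nu(\min(r,r'))K_\nu(\max(r,r'))$, which is entire in $\nu$. Let $\beta'<\beta$ and $w(r)=d^{-\beta'}(1+r)^{-1/2}$. The standard Bessel bounds give
$$|I_\nu(r)|\le Cw(r)e^r,\qquad |K_\nu(r)|\le Cw(r)e^{-r},$$
locally uniformly in $|\operatorname{Re}\nu|<\beta'$. So the kernel is bounded by $Cw(r)w(r')$. Since $d^\beta w\in L^2(dr/r)$, the family $d^\beta G_\nu d^\beta$ is holomorphic and Hilbert–Schmidt in the strip $|\operatorname{Re}\nu|<\beta$.

Conjugating $L+1$ by $d^{\pm\beta}$ lowers the real part of its form by at most $\beta^2\|v\|_{L^2}^2$. Hence $G_1$ is bounded from $d^{\pm\beta}\mathfrak h'$ to $d^{\pm\beta}\mathfrak h$. The identity
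$$G_\nu=G_1+(1-\nu^2)G_1^2+(1-\nu^2)^2G_1G_\nu G_1$$
now gives the continuation. ∎

A *local inverse* of an operator $P$ on an open set $O$ is a bounded map $Q$, from the dual of the energy space to the energy space, such that $PQf=f$ in $O$ for all $f$ supported in $O$.

**Lemma 7.** Near each face or edge point of $\partial M$, the operator $A_z+\sigma_z$ has a local inverse for $\operatorname{Im}z>0$ that is regular as a map $V'\to V$. Near each point of $\partial\varpi$, the same holds for $P_{z,k}$ and $V_k$, uniformly in $k\ge1$.

*Proof.* In a chart with isometric differential at the centre, the form is
$$\int\sigma_z(g\nabla u\cdot\nabla v+k^2juv),$$
with $g$ positive definite and $j>0$. Keep $g,j$ on the ball of radius $\epsilon$, and replace them by $I,1$ outside it. This defines an operator $\tilde P$ on the flat model, invertible on $H^1$ for $\operatorname{Im}z>0$. Write $P$ for the flat operator.

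At an edge or a corner, $|g-I|+|j-1|\le Cr\le C\epsilon^{1-2\beta}d^{2\beta}$ on that ball. At a face point the model has $d=1$, and this quantity is $o(1)$ as $\epsilon\to0$. In both cases $\tilde P-P:V_k\to V_k'$ is small, uniformly in $k$. For small $\epsilon$, Lemma 6 shows that
$$\tilde P^{-1}=P^{-1}\big(I+(\tilde P-P)P^{-1}\big)^{-1}\quad\text{on }V_k'$$
is regular, uniformly in $k$. Multiply $\tilde P^{-1}$ on both sides by a cutoff equal to $1$ near the centre, and transport it back. ∎

## 4. Vertices

**Lemma 8.** On $\mathbb S^2$ there is $k_0$ such that $P_{z,k}^{-1}:V_k'\to V_k$ is regular, uniformly in $k\ge k_0$.

*Proof.* On $\varpi$ and on $\mathbb S^2\setminus\overline\varpi$, the operators $z^{-1}P_{1,k}^{-1}$ and $P_{1,k}^{-1}$ are local inverses. With Lemma 7, this gives a finite cover by sets $O_j$ with uniformly regular local inverses $Q_j$.

Take a subordinate partition of unity $\psi_j$, and cutoffs $\chi_j$ supported in $O_j$ with $\chi_j\psi_j=\psi_j$. For $Q=\sum\chi_jQ_j\psi_j$ we have
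$$P_{z,k}Q=I+K,\qquad K=\sum[P_{z,k},\chi_j]Q_j\psi_j .$$
By (2) and (3), $\|K\|_{V_k'\to V_k'}=O(k^{2\beta-1})$, uniformly for small $t$. For large $k$, therefore, $P_{z,k}^{-1}=Q(I+K)^{-1}$ is uniformly regular. ∎

**Lemma 9.** Near each vertex, $A_z$ has a local inverse that is tame as a map $V'\to V$.

*Proof.* Let $A_z^c=-\operatorname{div}\sigma_z\nabla:\dot H^1(\mathbb R^3)\to\dot H^{-1}(\mathbb R^3)$ be the operator of the infinite cone. It is invertible for $\operatorname{Im}z>0$. Let $\chi$ be a cutoff with small support, equal to $1$ near the vertex. Then $\chi(A_z^c)^{-1}\chi$ is a local inverse. We show that it is tame.

Let $\hat u(\tau)$ be the Fourier transform of $\rho^{1/2}u$ in the variable $\log\rho$. Then $(A_z^c)^{-1}$ becomes the multiplier $P_z(\tau)^{-1}$, where
$$P_z(\tau)=-\operatorname{div}_{\mathbb S^2}\sigma_z\nabla_{\mathbb S^2}+(\tau^2+\tfrac14)\sigma_z .$$
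Split this multiplier at $|\tau|=k_0$.

**High frequencies.** Let $\mathcal W$ be the completion of $\dot H^1$ for the squared norm
$$\int\|\hat u(\tau)\|^2_{V_{1+|\tau|}(\mathbb S^2)}\,d\tau\ \asymp\ \|d_0^\beta\nabla u\|_{L^2}^2+\|d_0^\beta u/\rho\|_{L^2}^2 .$$
By Lemma 8, the part $|\tau|>k_0$ is regular from $\mathcal W'$ to $\mathcal W$. Since $d\le Cd_0$ on the support of $\chi$, multiplication by $\chi$ maps $\mathcal W$ to $V$ and $V'$ to $\mathcal W'$. So this part contributes a regular family.

**Low frequencies.** Put $e(\tau)\phi=\chi\rho^{-1/2+i\tau}\phi(\vartheta)$. Since $d\asymp\rho d_0$, the map $e(\tau):V_1(\mathbb S^2)\to V$ is bounded and holomorphic for $|\operatorname{Im}\tau|<\beta$. The remaining part is
$$\frac1{2\pi}\int_{-k_0}^{k_0}e(\tau)\,P_z(\tau)^{-1}\,e(-\tau)'\,d\tau .\tag{6}$$

Let $R_t$ be the continuation of $P_z(k_0)^{-1}$ given by Lemma 8, where $z=\kappa+t^2$. On $V_1(\mathbb S^2)'$ we have
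$$P_z(\tau)^{-1}=R_t\,C(\tau,t)^{-1},\qquad C(\tau,t)=I+(\tau^2-k_0^2)\,\sigma_zR_t .$$
The family $C$ is jointly holomorphic, and $C-I$ is compact by Lemma 5. It has two further properties.

1. $C(\pm k_0,t)=I$.
2. $C(\tau,t)$ is invertible for real $\tau$ and $0<\arg t<\pi/2$. Indeed, it then equals $P_z(\tau)P_z(k_0)^{-1}$, which is injective.

By property 1 and the Fredholm theorem, $C(\cdot,0)$ is invertible outside a discrete set. This set meets $[-k_0,k_0]$ in finitely many points, all interior. Surround them by small disjoint discs of radius less than $\beta$, and indent the path of integration along the upper half-circles. The integral over the indented path is holomorphic for small $t$. Its difference from (6) is $i$ times the sum of the residues of the integrand in the upper half-discs.

Fix one disc. If it is small enough, the Schur complement reduction of $C$ to a finite matrix writes the integrand as
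$$\text{holomorphic}\ +\ \frac{1}{p(\tau,t)}\sum_{j=1}^{j_0}u_j(\tau,t)\otimes v_j(\tau,t).$$
Here $u_j,v_j$ are holomorphic $V$-valued functions. The holomorphic function $p$ vanishes exactly where $C$ is not invertible, so $p(\cdot,0)\not\equiv0$.

By the Weierstrass preparation theorem we may take $p$ to be a monic polynomial in $\tau$. By Puiseux's theorem, after a substitution $t=s^{n'}$,
$$p=\prod_l(\tau-\tau_l(s))^{m_l},$$
with $\tau_l$ holomorphic and pairwise distinct for small $s\ne0$.

By property 2, no $\tau_l(s)$ is real on the small sector $0<\arg s<\pi/(2n')$. This sector is connected. Hence the set of indices $l$ for which $\tau_l(s)$ lies in the upper half-disc is the same throughout the sector. The residue at $\tau_l(s)$ is
$$\frac1{(m_l-1)!}\,\partial_\tau^{m_l-1}\Bigg[\frac{\sum_ju_j\otimes v_j}{\prod_{l'\neq l}(\tau-\tau_{l'}(s))^{m_{l'}}}\Bigg]_{\tau=\tau_l(s)} .$$
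It is a finite sum of tensor products of meromorphic vector functions of $s$. So it is meromorphic, with finite-rank Laurent coefficients. Therefore (6) is tame. ∎

## 5. The scalar problem

### Proof of Theorem 2(a)

Cover $\overline\Omega$ by the sets $\overline\Omega\setminus\overline M$ and $M$, together with finitely many neighbourhoods from Lemmas 7 and 9, chosen relatively compact in $\Omega$. On the first two sets use the local inverses $A_1^{-1}$ and $z^{-1}A_1^{-1}$. Each set then carries a tame local inverse $Q_j$ of $A_z+c_j\sigma_z$, with $c_j\in\{0,1\}$.

Put $Q=\sum\chi_jQ_j\psi_j$ as in Lemma 8, with cutoffs constant near $\partial\Omega$. Then
$$A_zQ=I+K,\qquad K=\sum\big([A_z,\chi_j]-c_j\chi_j\sigma_z\big)Q_j\psi_j .$$
The family $K$ is tame on $V'$, and its continuation is compact-valued. For $\operatorname{Im}z>0$ it is also bounded from $X'$ to $V'$, because $Q_j$ maps $X'$ to $X$.

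We now arrange invertibility at one point. Fix $z_1$ close to $\kappa$ with $\operatorname{Im}z_1>0$, and write $K_1=K(z_1)$. Let $\mathcal C=X\cap C^\infty(\overline\Omega)$. This space is dense in $X$, and $A_z\mathcal C\subset V'$.

Given $f\in V'$, choose $\varphi_j\in\mathcal C$ tending to $A_{z_1}^{-1}f$ in $X$. Then $g_j=f-A_{z_1}\varphi_j$ belongs to $V'$ and tends to $0$ in $X'$. Hence
$$A_{z_1}\varphi_j+(I+K_1)g_j=f+K_1g_j\to f\quad\text{in }V'.$$
So $A_{z_1}\mathcal C+\operatorname{Ran}(I+K_1)$ is dense in $V'$. It equals $V'$, since $\operatorname{Ran}(I+K_1)$ is closed and has finite codimension.

Since $I+K_1$ has index zero, there is a finite-rank operator $Q_*:V'\to\mathcal C$ such that $I+K_1+A_{z_1}Q_*$ is invertible. By the meromorphic Fredholm theorem,
$$A_z^{-1}=(Q+Q_*)(I+K+A_zQ_*)^{-1}$$
is tame. ∎

### Proof of Theorem 2(b),(c)

Write $R(s)$ for the continuation of $A_z^{-1}$.

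**Lemma 10.** Near $s=0$ there are holomorphic families $N(s):V'\to V$ and $D(s):V'\to V'$ with $N=RD$, such that $D-I$ has finite rank, $D(s)$ is invertible for $s\ne0$, and
$$\|g\|_{V'}\le C\big(\|N(s)g\|_V+\|D(s)g\|_{V'}\big).\tag{7}$$

*Proof.* Let $j$ be the order of the pole. Let $\pi_0$ be a finite-rank projection whose kernel is the common kernel of the principal coefficients. Start with $D=I-\pi_0+s^j\pi_0$. Then $N=RD$ is holomorphic, and $\det D$ is a power of $s$.

Suppose $N(0)g=D(0)g=0$ for some $g\neq0$. Let $\pi_1$ be a projection onto $\mathbb Cg$, and multiply $N$ and $D$ on the right by $I-\pi_1+s^{-1}\pi_1$. Both stay holomorphic, and $\det D$ is divided by $s$. Since $\det D$ stays holomorphic, this can happen only finitely often.

At the end, the pair $(N(0),D(0))$ is injective and $D(0)$ is Fredholm. This gives (7) at $s=0$, and hence near $0$. ∎

For $\operatorname{Im}z>0$ we have $N(s)g\in X$ and $A_zN(s)g=D(s)g$. So $N(0)g$ is outgoing, and $AN(0)g=D(0)g$.

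Conversely, let $u_j,z_j$ be as in the definition of an outgoing $u$. Put $g_j=D(s_j)^{-1}A_{z_j}u_j$, so that $u_j=N(s_j)g_j$. By (7), the sequence $g_j$ is bounded. A weak limit point $g$ satisfies $u=N(0)g$ and $Au=D(0)g$.

By (7) again, $N(0)$ is an isomorphism from $V'$ onto $V^{\rm out}_\kappa$ with its graph norm. Since $AN(0)=D(0)$ is Fredholm of index zero, (b) follows.

Let $\mathcal E$ be the set of $\kappa\notin\mathcal Z$ at which one of the scalar resolvents fails to continue holomorphically in $z$. Near a real $\kappa'\ne\kappa$ close to $\kappa$, the root $s$ continues holomorphically in $z$, and $R$ has no pole. So $\kappa'\notin\mathcal E$. For $\kappa\notin\mathcal E$ we may take $n=1$ and $D=I$. This proves (c). ∎

### Finite energy and flux

Give $X$ the inner product $\langle A_1u,\bar v\rangle$. Let $T$ be the self-adjoint operator defined by the form $\int_M\nabla u\cdot\nabla\bar v$. Then $0\le T\le I$ and $A_z=A_1(I+(z-1)T)$.

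**Lemma 11.** **(a)** The kernel of $A_\kappa$ in $X$ is finite-dimensional, and it is zero if $\kappa\notin\mathcal E$. Every $u\in X$ with $A_\kappa u\in V'$ is outgoing.

**(b)** Every outgoing $u$ satisfies $\operatorname{Im}\langle Au,\bar u\rangle\ge0$. If equality holds and $\kappa\notin\mathcal E$, then $u\in X$.

*Proof.* (a) Let $\pi_\kappa$ be the orthogonal projection onto $\ker A_\kappa$. By the spectral theorem, as $\delta\downarrow0$,
$$\frac{i\delta}{1-\kappa}A_{\kappa+i\delta}^{-1}A_1\to\pi_\kappa,\qquad A_{\kappa+i\delta}^{-1}A_\kappa\to I-\pi_\kappa$$
strongly on $X$. The first limit shows that $\pi_\kappa A_1^{-1}V'$ lies in the finite-dimensional kernel of $A$ on $V^{\rm out}_\kappa$. This subspace is dense in $\ker A_\kappa$, so it equals $\ker A_\kappa$. The second limit shows that $u-\pi_\kappa u$ is outgoing whenever $A_\kappa u\in V'$.

(b) We have
$$\operatorname{Im}\langle A_{z_j}u_j,\bar u_j\rangle=\operatorname{Im}z_j\,\|\nabla u_j\|^2_{L^2(M)}\ge0,$$
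which gives the inequality in the limit.

Let $\kappa\notin\mathcal E$ and $f=Au$. Then $u_\delta=A_{\kappa+i\delta}^{-1}f=u+O(\delta)$ in $V$. If equality holds, then $\delta\|\nabla u_\delta\|^2_{L^2(M)}=O(\delta)$. The real part of $\langle A_{\kappa+i\delta}u_\delta,\bar u_\delta\rangle=\langle f,\bar u_\delta\rangle$ then bounds $u_\delta$ in $X$. Hence $u\in X$. ∎

### Proof of Corollary 4

Use the whole-space case. Let $f\in V'$, $u=A_1^{-1}f$ and $\lambda=1/(1-z)$. Then
$$\big((T-\lambda)^{-1}u,u\big)_X=(z-1)\langle\bar f,A_z^{-1}f\rangle .$$
By Theorem 2(c), this function continues analytically from the upper half-plane across the real line, outside a countable closed set. So the spectral measure of $u$ has no singular continuous part. Such $u$ are dense in $X$, so $T$ has no singular continuous spectrum.

By Lemma 11(a), the eigenvalues of $T$ in $(0,1)$ can accumulate or have infinite multiplicity only at $1/2$ and the points $\alpha/2\pi$. Finally, the single layer potential identifies the Neumann–Poincaré operator unitarily with the restriction of $\frac12-T$ to the functions harmonic off $\partial M$ [9]. ∎

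## 6. Proof of Theorem 1

The Neumann operator $A_z$ is block diagonal with respect to the constants and the functions with $\int_{\partial\Omega}u=0$. So §5 applies to the latter subspace, which we use from now on. Let $\mathcal V$ and $\mathcal V^{\rm out}$ be the products of the Dirichlet and Neumann spaces. The operator
$$\mathbf A=\operatorname{diag}(\varepsilon_+A,\ \mu_+A):\mathcal V^{\rm out}\to\mathcal V'$$
is Fredholm of index zero.

The compact embedding in Lemma 5 gives the Poincaré inequality $\|u\|_{\mathcal V}\le C\|\nabla u\|_\beta$. Hence the transpose $\nabla':L^2_{-\beta}\to\mathcal V'$ is onto.

The operator $\mathcal D$ is self-adjoint in $L^2(\Omega)^6$ on the domain $H_0(\operatorname{curl})\times H(\operatorname{curl})$. Let $\Pi$ be the orthogonal projection onto $\nabla H^1_0\times\nabla H^1\subset\ker\mathcal D$, and put
$$\mathcal R=(\mathcal D-i)^{-1}(I-\Pi),\qquad Y=L^2_{-\beta}\cap\ker\Pi .$$

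**Lemma 12.** **(a)** $\Pi$ is bounded on $L^2_{\pm\beta}$.

**(b)** $\mathcal R$ and $\mathcal R^*$ extend to compact operators $L^2_\beta\to Y$.

**(c)** Let $U,P\in L^2_\beta$. Then $\mathcal DU=P$ in distributions, with $E\times\mathbf n=0$, if and only if
$$\Pi P=0\quad\text{and}\quad(I-\Pi)U=\mathcal R(P-iU).$$

*Proof.* (a) The set $S$ is a finite union of points and compact $C^1$ arcs. Its $r$-neighbourhood therefore meets a ball of radius $r'\ge r$ in a set of volume $O(r^2r')$. It follows that $d^{-2\beta}$ is a Muckenhoupt $A_2$ weight.

Riesz transforms are bounded on $L^2$ with an $A_2$ weight [13]. So the projection onto gradients in $\mathbb R^3$ is bounded on $L^2_{-\beta}$. Applied to $F$ extended by zero, it differs from $\Pi F$ by a field that is harmonic in $\Omega$. Near $S$, that field is bounded by $C\|F\|_{L^2}$. This proves the claim on $L^2_{-\beta}$, and duality gives it on $L^2_\beta$.

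(b) Fields in $\operatorname{dom}\mathcal D\cap\ker\Pi$ have square-integrable curl and zero divergence, so they lie in $H^1_{\rm loc}(\Omega)$. This space embeds compactly in $L^2$ [14]. Thus $\mathcal R$ and $\mathcal R^*$ are compact on $L^2$. By Lemma 5 they map $L^2$ boundedly to $L^2_{-\gamma}$ for every $\gamma<1$.

By duality they map $L^2_\gamma$ to $L^2$. By interpolation they map $L^2_{\gamma/2}$ to $L^2_{-\gamma/2}$. Choose $\gamma>2\beta$. Then $d^{-\beta}\mathcal Rd^{-\beta}$ is the norm limit on $L^2$ of its truncations on both sides to $\{d>\epsilon\}$, and these are compact. The same holds for $\mathcal R^*$.

(c) The equation and the boundary condition are equivalent to
$$(U,\mathcal D\Phi)=(P,\Phi)\quad\text{for all }\Phi\in\operatorname{dom}\mathcal D\text{ with }\Phi,\mathcal D\Phi\in L^2_{-\beta}.$$
To pass from smooth test fields to these, split $\Phi$ with a cutoff equal to $1$ near $S$ and mollify the interior part. Mollifiers converge in $A_2$-weighted spaces. Away from $S$, use the usual Green formula.

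By (a) and (b), these test fields are exactly the sums $\Pi\Psi_1+\mathcal R^*\Psi_2$ with $\Psi_1,\Psi_2\in L^2_{-\beta}$. Indeed, $\Phi=\Pi\Phi+\mathcal R^*(\mathcal D+i)\Phi$. Testing with $\Pi\Psi_1$ gives the first condition. Testing with $\mathcal R^*\Psi_2$ gives the second, since $\mathcal D\mathcal R^*=I-\Pi-i\mathcal R^*$. ∎

**Proof of (a).** A function $v\in X$ with $\nabla v\in L^2_{-\beta}$ is outgoing, as the constant sequence shows. By Lemma 12(a),
$$\nabla\mathcal V^{\rm out}+L^2_{-\beta}=\nabla\mathcal V^{\rm out}\oplus Y .$$
Write $U=\nabla u+W$ accordingly, so that $\Pi U=\nabla u$. Let $F\in L^2_{-\beta}$. By Lemma 12(c) and (1), the equation $\mathcal MU=F$ with its boundary condition is equivalent to
$$\begin{aligned}\mathbf Au+\nabla'(mW)&=-\omega^{-1}\nabla'F,\\ W+i\mathcal RW-\omega\mathcal R\,m(\nabla u+W)&=\mathcal RF.\end{aligned}\tag{8}$$
Write this system as $\mathcal B(u,W)=\mathcal JF$.

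The operator $\mathcal B:\mathcal V^{\rm out}\times Y\to\mathcal V'\times Y$ is a compact perturbation of a triangular operator with diagonal entries $\mathbf A$ and $I$. So it is Fredholm of index zero.

The second equation of (8), then the Poincaré inequality and the first equation, give
$$\|W\|_{-\beta}+\|u\|_{\mathcal V}+\|\mathbf Au\|_{\mathcal V'}\le C(\|U\|_\beta+\|F\|_{-\beta}).\tag{9}$$
Thus $\mathcal X^{\rm out}$ is isomorphic to the closed space of triples $(u,W,F)$ satisfying (8), and it is complete. Moreover,
$$\ker\mathcal M\cong\ker\mathcal B,\qquad \operatorname{Ran}\mathcal M=\mathcal J^{-1}(\operatorname{Ran}\mathcal B).$$

It remains to show that $\mathcal J$ has dense range, for then it maps onto the finite-dimensional cokernel of $\mathcal B$. Its first component depends only on $\Pi F$ and is onto. Its second component depends only on $(I-\Pi)F$. The range of the second contains $\mathcal R(\mathcal D-i)\Phi=(I-\Pi)\Phi$ for all $\Phi\in C_c^\infty$, and these fields are dense in $Y$. This proves (a).

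**Proof of (b).** Replace $m$ by $m+i\delta$. Each contrast moves by $O(\delta)$, and a negative contrast moves into the upper half-plane.

In each scalar component of (8), substitute $u=N(s)g$ and $A_zu=D(s)g$, with the corresponding $s=O(\delta^{1/n})$. For a positive contrast, take $N=A_z^{-1}$ and $D=I$. This gives bounded operators $\mathcal B_\delta$ on $\mathcal V'\times Y$ such that
$$\|\mathcal B_\delta-\mathcal B_0\|=O(\delta^{1/n}).$$
Here $\mathcal B_0$ is $\mathcal B$ composed with an isomorphism.

Let $U_\delta=\mathcal M_\delta^{-1}F=\nabla u_\delta+W_\delta$. By Lemma 12, $W_\delta\in Y$, and the scalar equations for $u_\delta$ have right-hand sides in $\mathcal V'$. Hence $u_\delta=N(s)g_\delta$ componentwise, and $\mathcal B_\delta(g_\delta,W_\delta)=\mathcal JF$.

If $\mathcal M$ is injective, then $\mathcal B_0$ is invertible, and a Neumann series gives the stated rate.

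Conversely, suppose $\mathcal M_\delta^{-1}$ stays bounded. The proof of (9) applies uniformly in $\delta$, and with (7) it bounds $(g_\delta,W_\delta)$. A weak limit point solves $\mathcal B_0(g,W)=\mathcal JF$. So $\mathcal M$ is onto, and it is injective by (a).

**Proof of (c).** The choice $n=1$ comes from Theorem 2(c). An $L^2$ solution of the homogeneous problem belongs to $\mathcal X^{\rm out}$ by Lemmas 12 and 11(a).

Conversely, let $U=\nabla u+W\in\ker\mathcal M$. For $\Psi\in L^2$,
$$\operatorname{Im}(\Psi,\mathcal R\Psi)=\operatorname{Im}\big((\mathcal D-i)\mathcal R\Psi,\mathcal R\Psi\big)=-\|\mathcal R\Psi\|_{L^2}^2 .$$
The outer identity extends by continuity to $\Psi\in L^2_\beta$. Take $\Psi=\omega mU-iW$, for which $\mathcal R\Psi=W$. We obtain $\operatorname{Im}(m\nabla u,W)=0$.

By (8), $\langle\mathbf Au,\bar u\rangle=-(mW,\nabla u)$ is therefore real. By Lemma 11(b), both components of $u$ lie in $H^1$. So $U\in L^2$.

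Finally, $\mathcal B=\mathcal B(\omega)$ is affine in $\omega$, with a compact linear coefficient. The operator $\mathcal B(0)$ is triangular, with diagonal entries $\mathbf A$ and $I+i\mathcal R$. The first is invertible. The second has index zero and kernel $Y\cap\ker\mathcal D$, which is zero under the topological assumption. The analytic Fredholm theorem completes the proof.

**Proof of (d).** Let $\omega_0\in(0,\omega_p)$ differ from the listed values. Then $\kappa=1-\omega_p^2/\omega_0^2$ is not in $\mathcal Z$. Put $z=\kappa+s^n$ and $\omega=\omega_p(1-z)^{-1/2}$. The substitution used in (b) turns (8) into a holomorphic family $\mathcal B(s)$ of Fredholm operators of index zero.

For $0<\arg s<\pi/n$ we have $\operatorname{Im}\omega>0$ and $\operatorname{Im}(\omega-\omega_p^2/\omega)>0$. So $\operatorname{Im}(\omega m)$ is positive definite. An element of $\ker\mathcal B(s)$ gives an $L^2$ solution of $\mathcal DU=\omega mU$, and this solution vanishes because $\mathcal D$ is self-adjoint. Hence $\mathcal B(s)$ is invertible on this sector.

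By the analytic Fredholm theorem, $\mathcal B(s)$ is invertible for all small $s\ne0$. On the rays $\arg s=0$ and $\arg s=\pi/n$, the range of $N(s)$ is the outgoing space for the real contrast $z$. These rays cover all real $\omega\ne\omega_0$ near $\omega_0$, so $\mathcal M$ is invertible at those frequencies. ∎

## 7. Proof of Proposition 3

**(a)** Locality follows from $A_z(\zeta u_j)=\zeta A_zu_j+[A_z,\zeta]u_j$ and (3). This argument works for every real $\kappa$. The second assertion is Lemma 11(a).

**(b)** In the chart, $A_z$ differs from the flat operator $P_{z,1}$ by a bounded map $V\to V'$ that depends continuously on $z$, as in Lemma 7. By cutting off and using Lemma 6, we see that $u$ is outgoing if and only if
$$u=\lim_{\delta\downarrow0}P_{\kappa+i\delta,1}^{-1}P_{\kappa,1}u\quad\text{in }V_1.\tag{10}$$

The Fourier transform along the axis and a dilation reduce the assertion to a planar statement: if $u\in V_1$ and $P_{\kappa,1}u\in V_1'$, then (10) holds exactly when $u\in\mathbb C\chi r^{i\eta}\phi+H^1$.

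*Sufficiency.* The functions $\chi r^{\nu(z)}\phi_z\in H^1$ converge to $\chi r^{i\eta}\phi$ in $V_1$. Their images under $P_{z,1}$ converge in $V_1'$, because $\operatorname{div}\sigma_z\nabla(r^{\nu(z)}\phi_z)=0$. So $\chi r^{i\eta}\phi$ satisfies (10). The same approximation shows that $\zeta r^{i\eta}\phi$ is outgoing.

For $u\in H^1$, the operator in (10) is the multiplier with entries $\kappa/z$, $1$ and $(\kappa+q_{e,o})/(z+q_{e,o})$, where $z=\kappa+i\delta$. These entries are bounded by $1$ and tend to $1$ for $\lambda\neq\lambda_0$. So (10) holds by dominated convergence.

*Necessity.* By (5), the right side of (10) lies in $H^1+(G_{i\eta}f_0)\otimes\phi$ for some $f_0\in d^\beta\mathfrak h'$. Put $f_1=G_1f_0\in d^\beta\mathfrak h$. Then $G_{i\eta}f_0=f_1+(1+\eta^2)G_{i\eta}f_1$. The kernel formula gives
$$G_{i\eta}f_1=c\,I_{i\eta}(r)+K_{i\eta}(r)\int_0^rI_{i\eta}f_1\frac{dr'}{r'}-I_{i\eta}(r)\int_0^rK_{i\eta}f_1\frac{dr'}{r'} .$$
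Since $\eta\ne0$, both Bessel functions and their $r\partial_r$ derivatives are bounded near $0$. Therefore $G_{i\eta}f_1=c'r^{i\eta}+O(r^\beta)$, and $r\partial_r$ of the remainder is also $O(r^\beta)$. The remainder thus has finite energy near $0$, which proves the claim.

**(c)** Let $\kappa=-b/a$. Define $\lambda(z)$, $\nu(z)$ and $\phi_z$ as in §3 for the even parity, with $\lambda(\kappa)=0$. Then $\nu(z)\to0$, and $\phi_z=1+O(\nu(z)^2)$ in $H^1(\mathbb S^1)$. The functions
$$\frac{r^{\nu(z)}\phi_z-1}{\nu(z)}$$
lie in $H^1_{\rm loc}$, solve $\operatorname{div}\sigma_z\nabla u=0$, and converge to $\log r$ locally in $V_1$. Hence $\zeta\log r$ is outgoing for every smooth $\zeta$ supported in an edge chart.

Let $y$ be the axial coordinate, and put $v_j=e^{ijy}K_0(jr)$. Fix $\zeta$ equal to $1$ near the centre of the chart. Since $K_0(jr)+\log r$ is locally Lipschitz, $\zeta v_j$ is outgoing.

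The function $v_j$ is harmonic off the axis and independent of $\theta$. Its flux through a small cylinder around the axis is proportional to $\int\sigma_\kappa\,d\theta=2a\kappa+2b=0$. So $\operatorname{div}\sigma_\kappa\nabla v_j=0$ in distributions on the flat model.

Only the commutator (3) and the $O(r)$ error of the chart contribute to $A(\zeta v_j)$. By (2) and scaling, with norms taken over the support of $\zeta$,
$$\|A(\zeta v_j)\|_{V'}\le C\big(\|v_j\|_{-\beta}+\|\nabla v_j\|_{1-\beta}\big)=O(j^{\beta-1}),\qquad \|\zeta v_j\|_V\asymp j^{-\beta}.$$
The functions $u_j=\zeta v_j/\|\zeta v_j\|_V$ concentrate on the edge, so they tend weakly to zero. They satisfy $\|Au_j\|_{V'}=O(j^{2\beta-1})\to0$. ∎
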